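\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{C^{\mathbb{A}}(\ell,m)}
\newcommand{\Cr}{C^{\mathbb{A}}(\ell,m;r)}
\newcommand{\dd}{d^{\perp}}

\begin{document}

\title{Local Testability of Grassmann and Affine Grassmann Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duals of Grassmann codes and of affine Grassmann codes are known to be generated by their minimum-weight codewords. We prove a robust form of this fact: the proportion of minimum-weight parity checks violated by a word is at least an absolute constant times its relative distance from the code, for every field and every size of the Grassmannian. Thus these codes are locally testable with three queries (four in the binary affine case). Further, the best constant tends to $1$ as the field grows. Finally, for affine Grassmann codes of any level $r$, we describe the subcode of the dual generated by its words of weight at most $w$, and show that whenever these words generate the dual, they do so robustly. Below the top level, the least such $w$ is at least $r+2$, with equality precisely when $q\ge r+2$.
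\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be the field with $q$ elements, let $\ell\le\ell'$ be positive integers, and put $m=\ell+\ell'$. For $0\le r\le \ell$, the \emph{affine Grassmann code $\Cr$ of level $r$} consists of those functions on the $\ell\times\ell'$ matrices over $\F$ that are linear combinations of minors of order at most $r$. The code of level $\ell$, written $\C$, was introduced in \cite{BGH1}. It is obtained by puncturing the Grassmann code $C(\ell,m)$, which consists of the linear forms in the Pl\"ucker coordinates of the $\ell$-dimensional subspaces of $\F^m$. We refer to codewords of a dual code as \emph{checks}, and we always leave aside the binary code $C^{\mathbb A}(1,2)$, whose dual is zero. The following is known about checks of low weight.
\begin{itemize}
\item Beelen, Ghorpade and H{\o}holdt \cite{BGH2} showed that for $r\ge1$ the minimum distance of $\Cr^\perp$ is $3$ if $q>2$ and $4$ if $q=2$, and that $\C^\perp$ is generated by its minimum-weight codewords. They found by computer that generation can fail for $1<r<\ell$.
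\item Beelen and Pi\~nero \cite{BP} classified and counted the minimum-weight checks of Grassmann and affine Grassmann codes, and proved that $C(\ell,m)^\perp$ is generated by its codewords of weight $3$. Pi\~nero \cite{P} obtained a corresponding description of Schubert union codes as Tanner codes.
\item Checks of low weight have been used for majority logic decoding of both families \cite{BS,PSY}.
\end{itemize}

The generation theorems say that a word violating no minimum-weight check is a codeword. In this paper we show that a word violating few of them is close to a codeword. For a code $C$ and a word $f$, let $\dist(f)$ be the relative Hamming distance from $f$ to $C$, and let $\rej(f)$ be the proportion of the minimum-weight checks of $C$ that are not orthogonal to $f$. Our main result (Theorem~\ref{thm:main}) is that there is an \emph{absolute} constant $c>0$ such that, for $C=\C$ and for $C=C(\ell,m)$,
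\begin{equation}\label{eq:main}
c\,\dist(f)\le \rej(f)\le 4\dist(f)\qquad\text{for all $q,\ell,m$ and all words $f$.}
\end{equation}
Moreover,
\begin{equation}\label{eq:sharp}
\rej(f)\ge\bigl(1-O(q^{-1/10})\bigr)\dist(f)
\end{equation}
uniformly in $\ell$, $m$ and $f$, and here the leading constant $1$ cannot be increased. In particular, if $f$ satisfies a proportion $\alpha$ of the minimum-weight checks, then it agrees with some codeword in a proportion $\alpha-O(q^{-1/10})$ of the coordinates.

Next, we consider the levels $1\le r<\ell$. Let $N_q(k)$ be the least number $N$ of terms in a polynomial identity
\begin{equation}\label{eq:N}
\sum_{i=1}^N\lambda_i\det(Y+P_i)=1,
\end{equation}
where $Y$ is a generic $k\times k$ matrix, $\lambda_i\in\F$, and the $P_i$ are $k\times k$ matrices over $\F$. We show that $\Cr^\perp$ is generated by its words of weight at most $w$ if and only if $w\ge N_q(r+1)$. This threshold is at least $r+2$, with equality if and only if $q\ge r+2$. For every $w$ at or above the threshold, a suitable random check of weight at most $w$ is violated with probability at least an absolute constant times $\min\{1,w\dist(f)\}$, which is the best possible order. For smaller $w$ we identify the subcode that is generated. These results (Proposition~\ref{pro:N}, Theorems~\ref{thm:level} and~\ref{thm:gen}) also yield the automorphism groups at the intermediate levels. We do not determine $N_q(k)$ when $q\le k$, and our value of $c$ is very small; see Remark~\ref{rem:open}.

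For $\ell=1$, the inequality \eqref{eq:main} is a version of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. We know of no earlier result of this kind for general $\ell$. The theorem of Kaufman and Sudan \cite{KS} on invariant codes does not apply, since it requires invariance under the full linear or affine group of the domain. The Grassmann test discussed in \cite{BKS} concerns a different object, namely a table of linear functions on subspaces. Two ideas in our proof are borrowed. Lowering the dimension one step at a time, with summable losses, is the method of Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{BKSSZ} for Reed--Muller codes. Finding a large clique in a nearly transitive consistency graph is the method of Raz and Safra \cite{RS}. Here the steps alternate between the two dual ways of shrinking a Grassmannian, and both the near transitivity and the gluing come from the exterior algebra.

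\section{Preliminaries}\label{sec:prelim}

We treat the two families together. Let $V$ be a vector space over $\F$ of dimension $m=a+b$, and let $Z$ be a subspace of dimension $0$ or $b$. The set
$$
\Omega:=\{X\subseteq V:\ \dim X=a,\ X\cap Z=0\}
$$
will be called a \emph{space of type $(a,b)$}. It is \emph{projective} if $Z=0$ and \emph{affine} if $\dim Z=b$. Identify $\wedge^mV$ with $\F$, and for each subspace $X$ of $V$ fix a wedge product $\widehat X$ of a basis of $X$. Put
$$
C(\Omega):=\{g_\omega:\omega\in\wedge^bV\},\qquad\text{where } g_\omega(X):=\widehat X\wedge\omega\ \text{ for } X\in\Omega .
$$
Other choices of the $\widehat X$ only rescale the coordinates, and this does not affect $\dist$ or $\rej$. In the projective case $C(\Omega)$ is the Grassmann code $C(a,m)$. In the affine case we may take $\Omega$ to be the set of row spaces of the matrices $(I\mid P)$, where $P$ is an $a\times b$ matrix, and $\widehat X$ to be the product of the rows. Then $C(\Omega)$ is the span of the minors of $P$, that is, the affine Grassmann code. The stabilizer $G$ of $Z$ in $\GL(V)$ acts on $C(\Omega)$ by monomial automorphisms. In the affine case it acts on $\Omega$ through the maps $P\mapsto APB+Q$ with $A,B$ invertible and $Q$ arbitrary.

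For subspaces $U\subseteq H$ of $V$, a nonempty set of the form
$$
W=\{X\in\Omega:U\subseteq X\subseteq H\}
$$
will be called a \emph{window}. The map $X\mapsto X/U$ identifies it with a space of type $(a-\dim U,\dim H-a)$ in $H/U$, which is projective or affine as $\Omega$ is. Since $\widehat X$ is proportional to $\widehat U\wedge\widehat{X/U}$, the restriction of $C(\Omega)$ to $W$ is $C(W)$, up to rescaling. For a word $f$ on $\Omega$, the quantities $\dist(f|_W)$ and $\rej(f|_W)$ refer to this code. We write $\Omega_U$ for $W$ when $H=V$. A \emph{line} is a window of type $(1,1)$.

Random choices are uniform unless stated otherwise. The group $G$ is transitive on $\Omega$ and on the windows of each type, as one sees by choosing a basis adapted to $U\subseteq X\subseteq H$ and $Z$. Hence a random window of a random window is a random window. Finally, $X\mapsto X^\perp\subseteq V^*$ identifies $\Omega$ with a space of type $(b,a)$, and it preserves windows and, up to rescaling, the code. We refer to this as \emph{duality}.

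Throughout, we write
$$
[j]:=\frac{q^j-1}{q-1},\qquad \Delta:=1-\frac1q-\frac1{q^2},\qquad \sigma:=\sqrt{1-\Delta}.
$$
Note that $\Delta\ge 1/4$, $1-\sigma\ge1/8$ and $\sigma\le 2q^{-1/2}$. The minimum distance of $C(\Omega)^\perp$ is denoted by $\dd$. We shall use the following known facts.

\begin{proposition}\label{pro:basics}
Let $\Omega$ be a space of type $(a,b)$ with $a,b\ge1$.
\begin{enumerate}
\item[\rm(i)] If $\omega\ne0$, then $g_\omega$ is nonzero on at least a proportion $\Delta$ of $\Omega$.
\item[\rm(ii)] If $\Omega$ is projective or $q>2$, then $\dd=3$. The supports of the checks of weight $3$ are the $3$-element subsets of lines, and each support determines its check up to a scalar. If $\Omega$ is affine, $q=2$ and $(a,b)\ne(1,1)$, then $\dd=4$.
\item[\rm(iii)] In all the cases of {\rm(ii)}, the checks of weight $\dd$ generate $C(\Omega)^\perp$.
\end{enumerate}
\end{proposition}

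The minimum distance of $C(\Omega)$ is $q^{ab}$ in the projective case \cite{N} and $q^{ab}\prod_{i=1}^{\min(a,b)}(1-q^{-i})$ in the affine case \cite{BGH1}. In both cases the relative distance is at least $\prod_{i\ge1}(1-q^{-i})\ge\Delta$, and this gives (i). For (ii) and (iii), see \cite{BGH2} and \cite{BP}; in the projective case with $\min(a,b)=1$, these are classical properties of Hamming codes.

Part (i) is trivially true when $a=0$. Applying it in $V/U$, we see that for any window $\Omega_U$,
\begin{equation}\label{eq:vanish}
\begin{cases}
g_\omega\text{ vanishes on all of }\Omega_U&\text{if }\widehat U\wedge\omega=0,\\
g_\omega\text{ vanishes on at most a proportion $\sigma^2$ of }\Omega_U&\text{otherwise.}
\end{cases}
\end{equation}
We also recall from multilinear algebra that
\begin{equation}\label{eq:ann}
\dim\{v\in V:v\wedge\xi=0\}\le j\qquad\text{for every nonzero }\xi\in\wedge^jV.
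\end{equation}

The binary affine case needs a description of the checks of weight $4$. These are classified in \cite{BP}, and we include a proof of the form we use. For a matrix $R=uv^T$ of rank one, let $T_R$ be the space of all matrices $uy^T+xv^T$. Thus $T_{E_{11}}$ consists of the matrices supported on the first row and the first column, where $E_{ij}$ denotes a matrix unit.

\begin{lemma}\label{lem:four}
Let $\Omega$ be affine and $q=2$. The supports of the checks of weight $4$ are the sets $P+\{0,R,S,R+S\}$ with $R$ of rank one and $S\in T_R\setminus\{0,R\}$. Each support arises from at least $8$ and at most $24$ such triples $(P,R,S)$.
\end{lemma}

\begin{proof}
To see that such a set supports a check, we may assume $R=E_{11}$. For a minor $\mathcal M$, the difference $\mathcal M(P+R)-\mathcal M(P)$ does not involve the first row or the first column of $P$. So it is unchanged when $P$ is replaced by $P+S$, as required.

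Conversely, a check of weight $4$ is orthogonal to the minors of order $1$, so after a translation its support is $\{0,A,B,A+B\}$. We may assume $A=E_{11}+\dots+E_{ss}$. Orthogonality to the minor with rows $i,i'$ and columns $i,j'$ gives
$$
B_{i'j'}=B_{ii}A_{i'j'}\qquad\text{whenever } i\le s,\ i'\ne i,\ j'\ne i .
$$
If $s=1$, this says that $B\in T_A$. If $s\ge3$, it gives $B_{11}=B_{22}=B_{33}$ and then $B=B_{11}A$, which is impossible. If $s=2$, it shows that $B$ vanishes outside the leading $2\times2$ block. On that block $\det B+\det(A+B)=\det A=1$, so $B$ or $A+B$ has rank one. Thus the support contains a matrix $R$ of rank one, and by the case $s=1$ it lies in $T_R$ for each such $R$. There are $4$ choices for $P$, between $1$ and $3$ for $R$, and $2$ for $S$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $W$ be a random window of type $(a',b')$, where $a',b'\ge1$, and where $(a',b')\ne(1,1)$ in the binary affine case. Then for every word $f$,
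$$
\E_W\rej(f|_W)\le 6\rej(f).
$$
If $\dd=3$, then $\E_W\rej(f|_W)=\rej(f)$.
\end{lemma}

\begin{proof}
If $\dd=3$, then $\rej(f)$ is the probability that the check on a random triple of a random line is violated, and a random line of $W$ is a random line of $\Omega$.

In the binary affine case, write $W=\gamma W_0$ with $W_0$ fixed and $\gamma\in G$ random. The checks of $C(W_0)$ are checks of $C(\Omega)$. So it suffices to show that for a fixed check $h$ of weight $4$, the check $\gamma h$ is violated with probability at most $6\rej(f)$. By Lemma~\ref{lem:four}, the support of $\gamma h$ is $P+\{0,R,S,R+S\}$, where $R$ is a random matrix of rank one, $S\in T_R$, and $P$ is uniform and independent of $(R,S)$. Put $F(Q):=f(Q+R)-f(Q)$. Then $\gamma h$ is violated if and only if $F(P)\ne F(P+S)$.

Choose $S'\in T_R$ at random. A violation forces $F(P)\ne F(P+S')$ or $F(P+S)\ne F(P+S')$. These two events have the same probability, since $(P+S,R,S'-S)$ is distributed as $(P,R,S')$. The first does not occur if $S'\in\{0,R\}$. Hence, by the count in Lemma~\ref{lem:four}, its probability is at most $(24/8)\rej(f)$.
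\end{proof}

\section{Gluing}\label{sec:glue}

In this section we show that passing from $\Omega$ to a random window of type $(a-1,b)$ does not bring a word much closer to the code. We assume throughout the section that $b\ge 1$ and that
$$
\text{either } a\ge3,\quad\text{or } a=2\text{ and } b\le2;\qquad\text{we put }\ \beta:=q^{-\max(a-2,1)}.
$$
Note that $1/[a]\le\beta$. A \emph{point} is a one-dimensional subspace $p$ of $V$ not contained in $Z$; in wedge products, $p$ stands for $\widehat p$. The windows of type $(a-1,b)$ are the $\Omega_p$. The number $n$ of points is $[m]$ in the projective case and $[a]q^b$ in the affine case, so $n\ge q^{m-1}$. The \emph{measure} of a set of points is its cardinality divided by $n$. Since $[j]<2q^{j-1}$,
\begin{equation}\label{eq:measure}
\text{the points in a subspace of dimension $j$ have measure less than } 2q^{j-m}.
\end{equation}

\subsection{Sampling}
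Choose $X\in\Omega$ at random, and then choose two points $p,p'\subseteq X$ independently at random. This experiment has the following properties.
\begin{enumerate}
\item[(a)] The point $p$ is uniform, and given $p$, the subspace $X$ is uniform in $\Omega_p$.
\item[(b)] Given $X$ and $p$, the probability that $p'=p$ is $1/[a]$.
\item[(c)] Each ordered pair of distinct points occurs with probability at most $1/n^2$, and given such a pair, $X$ is uniform in $\Omega_{p+p'}$.
\end{enumerate}
For (c), note that $G$ is transitive on the pairs of distinct points that can occur. Their number is $n(n-1)$ in the projective case and $n(n-q^b)$ in the affine case, and both are at least $n^2(1-1/[a])$.

\begin{lemma}\label{lem:sample}
Let $\mathcal E\subseteq\Omega$ have density $\mu$, and let $\mu_p$ be the density of $\mathcal E\cap\Omega_p$ in $\Omega_p$. Then $\E_p\mu_p=\mu$ and $\E_p(\mu_p-\mu)^2\le2\beta\mu$.
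\end{lemma}

\begin{proof}
The first assertion follows from (a). For a nonnegative function $\phi$ on points, let $\bar\phi(X)$ be its average over the points of $X$. By (b) and (c),
$$
\E\,\bar\phi^{\,2}=\E\,\phi(p)\phi(p')\le\beta\,\E\phi^2+(\E\phi)^2,
$$
so the variance of $\bar\phi$ is at most $\beta\,\E\phi^2$. If $\phi$ is the positive or the negative part of $\mu_p-\mu$, then by the Cauchy--Schwarz inequality,
$$
\E\phi^2=\bigl|\E_p\,\phi(p)(\mu_p-\mu)\bigr|=\bigl|\operatorname{Cov}(\bar\phi,1_{\mathcal E})\bigr|\le(\beta\mu\,\E\phi^2)^{1/2}.
$$
Thus $\E\phi^2\le\beta\mu$ for each of the two parts.
\end{proof}

\subsection{Compatible points}
Suppose that an element $\omega_p\in\wedge^bV$ is given for each $p$ in a set $K$ of points. Call $p,p'\in K$ \emph{compatible} if
$$
p\wedge p'\wedge(\omega_p-\omega_{p'})=0 .
$$
This relation is reflexive and symmetric. The next lemma is the key step. Its constants do not depend on $a$ or $b$.

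\begin{lemma}\label{lem:glue}
Suppose that $K$ has measure $\rho$, that at least a proportion $\kappa$ of the pairs in $K\times K$ are compatible, and that $\rho\kappa^4\ge128\beta$. Then there are $\omega\in\wedge^bV$ and a set $K'\subseteq K$ of measure at least $\rho\kappa^4/4$ such that $p\wedge(\omega-\omega_p)=0$ for all $p\in K'$.
\end{lemma}

\begin{proof}
Let $\nu:=\rho n$ be the cardinality of $K$. The \emph{neighbours} of $x\in K$ are the points of $K$ compatible with $x$. If $d_x$ is their number, then $\sum_xd_x\ge\kappa\nu^2$.

\smallskip
{\bf Case 1:} $a\ge3$. Put $M:=2\beta n$, so that $\kappa^3\nu\ge64M$. By \eqref{eq:measure}, a subspace of dimension at most $b+2$ contains at most $M$ points. Suppose $p,p'$ are incompatible, so that $\xi:=p\wedge p'\wedge(\omega_p-\omega_{p'})$ is a nonzero element of $\wedge^{b+2}V$. For a common neighbour $x$ we have
$$
x\wedge\xi=x\wedge p\wedge p'\wedge(\omega_p-\omega_x)+x\wedge p\wedge p'\wedge(\omega_x-\omega_{p'})=0 .
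$$
By \eqref{eq:ann}, it follows that two incompatible points have at most $M$ common neighbours.

Let $t_x$ be the number of ordered incompatible pairs of neighbours of $x$. Then $\sum_xt_x\le\nu^2M$. At least $\kappa\nu/2$ points $x$ have $d_x\ge\kappa\nu/2$, and one of these satisfies
$$
t_x\le\frac{2\nu M}{\kappa}\le\frac{\kappa^2\nu^2}{32}\le\frac{d_x^2}{8}.
$$
Fix this $x$, and let $K'$ consist of the neighbours of $x$ that are incompatible with at most $d_x/4$ neighbours of $x$. Then
$$
\#K'\ge d_x/2\ge\kappa\nu/4>M .
$$
In particular, $K'$ has the required measure. Any two points of $K'$ have at least $d_x/2>M$ common neighbours, so they are compatible. Moreover, $K'$ spans a subspace of dimension $s>b+2$.

Choose a basis $e_1,\dots,e_m$ of $V$ in which $e_1,\dots,e_s$ are points of $K'$, and write $\omega_i$ for $\omega_{e_i}$. For $i,j\le s$, compatibility says that $\omega_i$ and $\omega_j$ have the same coefficient at each basis element $e_I$ of $\wedge^bV$ with $i,j\notin I$. Since $s>b$, every $I$ omits some $i\le s$. We can therefore define $\omega$ by giving it, at $e_I$, the coefficient of $\omega_i$ for any $i\le s$ outside $I$. Then $e_i\wedge(\omega-\omega_i)=0$ for $i\le s$. Hence for $p\in K'$ and $i\le s$,
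$$
e_i\wedge p\wedge(\omega-\omega_p)=e_i\wedge p\wedge(\omega-\omega_i)+e_i\wedge p\wedge(\omega_i-\omega_p)=0 .
$$
As $p\wedge(\omega-\omega_p)\in\wedge^{b+1}V$ and $s>b+1$, this element is zero by \eqref{eq:ann}.

\smallskip
{\bf Case 2:} $a=2$ and $b\le2$. Here $m\le4$ and $\beta=1/q$. Identify $\wedge^bV$ with the space of alternating bilinear forms on $V$ by $\omega(x,y):=x\wedge y\wedge\omega$. Choose $p_1,\dots,p_m\in K$ independently at random, and let $K'$ be the set of their common neighbours. By convexity, the expected measure of $K'$ is
$$
\frac1n\sum_{x\in K}(d_x/\nu)^m\ge\rho\kappa^m\ge\rho\kappa^4 .
$$
By \eqref{eq:measure}, the $p_i$ are linearly dependent with probability at most $6/(q\rho)$, and this event contributes at most $6/q$ to the expectation. So we can choose a basis $p_1,\dots,p_m$ of $V$ for which $K'$ has measure at least $\rho\kappa^4-6/q\ge\rho\kappa^4/2>4/q$.

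Define a bilinear form $T$ on $V$ by $T(x,p_i):=\omega_{p_i}(x,p_i)$. For $p\in K'$, compatibility gives $T(p,p_i)=\omega_p(p,p_i)$ for all $i$. Thus $T(p,y)=\omega_p(p,y)$ for all $y\in V$, and in particular $T(p,p)=0$. A nonzero quadratic form vanishes on at most $2q^{m-1}$ vectors, and so on a set of points of measure at most $4/q$. Hence $T$ is alternating. The corresponding element $\omega$ satisfies $p\wedge y\wedge(\omega-\omega_p)=0$ for all $p\in K'$ and $y\in V$, which gives $p\wedge(\omega-\omega_p)=0$.
\end{proof}

\subsection{Distances on windows}
It is convenient to truncate the distance, and so we put
$$
\dist^*(f):=\min\{\dist(f),1-\sigma\}.
$$
Clearly $(1-\sigma)\dist(f)\le\dist^*(f)\le\dist(f)$.

\begin{lemma}\label{lem:tail}
Let $f$ be a word and let $\theta>0$. The set $K$ of points $p$ for which $\dist^*(f|_{\Omega_p})\le\dist^*(f)-\theta$ has measure at most $2^{11}\beta\theta^{-10}$.
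\end{lemma}

\begin{proof}
Suppose that the measure $\rho$ of $K$ is larger. Then $K$ is nonempty, so $\theta\le1$. Put
$$
\eta:=1-\dist^*(f)+\theta\ \ge\ \sigma+\theta\qquad\text{and}\qquad\kappa:=\theta^2/2 .
$$
Then $\rho\kappa^4>128\beta\theta^{-2}\ge128\beta$. For $p\in K$ the truncation is inactive on $\Omega_p$. So there is $\omega_p\in\wedge^bV$ such that $g_{\omega_p}$ agrees with $f$ on a subset $\mathcal A_p$ of $\Omega_p$ of density at least $\eta$.

Let $\kappa'$ be the proportion of compatible pairs in $K\times K$. In the experiment above, consider the event that $p,p'\in K$ and $X\in\mathcal A_p\cap\mathcal A_{p'}$. By (a) and the Cauchy--Schwarz inequality, its probability is at least $(\rho\eta)^2$. On the other hand, by (b) the pairs with $p=p'$ contribute at most $\rho\beta$, and by (c) the distinct compatible pairs contribute at most $\rho^2\kappa'$. For an incompatible pair, the event forces $g_{\omega_p}-g_{\omega_{p'}}$ to vanish at $X$. By (c) and \eqref{eq:vanish}, such pairs contribute at most $\rho^2\sigma^2$. Therefore
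$$
\kappa'\ge\eta^2-\sigma^2-\beta/\rho\ge\theta^2-\kappa=\kappa .
$$

Let $\omega$ and $K'$ be given by Lemma~\ref{lem:glue}; the measure of $K'$ exceeds $32\beta\theta^{-2}$. Let $\mathcal E$ be the set on which $f$ agrees with $g_\omega$. Its density satisfies $\mu\le1-\dist(f)\le\eta-\theta$. For $p\in K'$ we have $g_\omega=g_{\omega_p}$ on $\Omega_p$, so $\mu_p\ge\eta\ge\mu+\theta$. By Lemma~\ref{lem:sample} and Chebyshev's inequality, the measure of $K'$ is at most $2\beta\theta^{-2}$. This is a contradiction.
\end{proof}

\begin{proposition}\label{pro:step}
For every word $f$,
$$
\E_p\dist^*(f|_{\Omega_p})\ge(1-64\beta^{1/10})\dist^*(f).
$$
\end{proposition}

\begin{proof}
First, suppose $\dist(f)\ge1/16$, so that $\dist^*(f)\ge1/16$. By Lemma~\ref{lem:tail},
\begin{align*}
\dist^*(f)-\E_p\dist^*(f|_{\Omega_p})&\le\int_0^\infty\min\{1,2^{11}\beta\theta^{-10}\}\,d\theta=\tfrac{10}{9}(2^{11}\beta)^{1/10}\\
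&\le3\beta^{1/10}\le48\beta^{1/10}\dist^*(f).
\end{align*}

Next, suppose $\mu:=\dist(f)<1/16$, and let $\mathcal E$ be the set on which $f$ differs from a nearest codeword $g$. If $\mu_p\le1/8$, then $\mu_p\le\Delta/2$ and $\mu_p\le1-\sigma$. So $g$ restricts to a nearest codeword on $\Omega_p$, and $\dist^*(f|_{\Omega_p})=\mu_p$. If $\mu_p>1/8$, then $\mu_p-\mu\ge\mu_p/2$, and so $\mu_p\le8\mu_p^2\le32(\mu_p-\mu)^2$. In both cases,
$$
\dist^*(f|_{\Omega_p})\ge\mu_p-32(\mu_p-\mu)^2 .
$$
By Lemma~\ref{lem:sample}, the average of the right side is at least $(1-64\beta)\mu$.
\end{proof}

\section{Local Testability}\label{sec:test}

Now let $\Omega$ be a space of any type $(a,b)$ with $a,b\ge1$. The losses in Proposition~\ref{pro:step} decrease geometrically with $a$, and so it can be applied any number of times.

\begin{proposition}\label{pro:window}
Let $k\ge1$ and let $W$ be a random window of type $(\min(a,k),\min(b,k))$. Then for every word $f$,
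$$
\E_W\dist^*(f|_W)\ge\bigl(1-2^{11}q^{-\max(k-1,1)/10}\bigr)\dist^*(f).
$$
\end{proposition}

\begin{proof}
We may assume that the factor on the right is positive. Suppose $k\ge2$. Lower the first entry of the type, one step at a time, until it is at most $k$, applying Proposition~\ref{pro:step} at each step. Then do the same for the second entry, using duality. The resulting window is uniformly distributed. We have $\prod(1-x_i)\ge1-\sum x_i$ for $x_i\in[0,1]$, and the losses add up to at most
$$
2\sum_{j>k}64\,q^{-(j-2)/10}\le\frac{128}{1-2^{-1/10}}\,q^{-(k-1)/10}\le1920\,q^{-(k-1)/10}.
$$
If $k=1$, first descend in this way until both entries are at most $2$. At most two further steps lead to a line. Proposition~\ref{pro:step} applies to each of them with $\beta=1/q$, and $1920+2\cdot64=2^{11}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $C$ be a Grassmann code $C(\ell,m)$ or an affine Grassmann code $\C$ over any finite field $\F$, other than the binary code $C^{\mathbb A}(1,2)$. Then every word $f$ satisfies
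$$
\max\{c,\ 1-2^{12}q^{-1/10}\}\,\dist(f)\ \le\ \rej(f)\ \le\ \dd\dist(f).
$$
\end{theorem}

\begin{proof}
Write $C=C(\Omega)$. As $G$ is transitive on $\Omega$, every coordinate lies in the support of the same number of minimum-weight checks. A violated check must meet the set where $f$ differs from a nearest codeword. This gives the upper bound.

Next, we prove the lower bound with the factor $1-2^{12}q^{-1/10}$. We may assume that this factor is positive, so $q>2$ and $\dd=3$. Let $L$ be a line. The values of $f$ at two elements of $L$ determine a unique codeword $g$ of $C(L)$. The check on these two elements and a third is violated exactly when $f$ and $g$ differ at the third. Hence $\rej(f|_L)\ge\dist(f|_L)$. By Lemma~\ref{lem:restrict} and Proposition~\ref{pro:window} with $k=1$,
\begin{align*}
\rej(f)=\E_L\rej(f|_L)&\ge(1-2^{11}q^{-1/10})(1-\sigma)\dist(f)\\
&\ge(1-2^{12}q^{-1/10})\dist(f).
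\end{align*}
In particular, $\rej(f)\ge\dist(f)/2$ when $q\ge2^{130}$.

Finally, suppose $q<2^{130}$, and let $W$ be a random window as in Proposition~\ref{pro:window} with $k=121$. Then
$$
\E_W\dist(f|_W)\ge\tfrac12\dist^*(f)\ge\tfrac1{16}\dist(f).
$$
Up to equivalence, there are finitely many codes of type at most $(121,121)$ over fields with fewer than $2^{130}$ elements. Let $\Lambda$ be the largest number of minimum-weight checks of any of them. If $f|_W$ is not a codeword, then it violates a minimum-weight check by Proposition~\ref{pro:basics}(iii). Thus $\rej(f|_W)\ge\dist(f|_W)/\Lambda$ for every $W$. Lemma~\ref{lem:restrict} now gives $\rej(f)\ge\dist(f)/(96\Lambda)$, and we may take $c=1/(96\Lambda)$.
\end{proof}

The following example shows that the leading constant in \eqref{eq:sharp} is best possible, and that an error term is needed.

\begin{example}\label{ex:sharp}
Let $q>2$ and $\ell=\ell'\ge2$, and consider the word $f(P)=P_{11}P_{22}$ for the code $\C$. Let $g$ be a codeword, and fix the entries of $P$ outside the leading $2\times2$ block. Then $f-g$ becomes a multilinear polynomial whose quadratic part $P_{11}P_{22}-\lambda(P_{11}P_{22}-P_{12}P_{21})$ is nonzero. Such a polynomial is nonzero with probability at least $(1-1/q)^2$. Comparing with $g=0$, we get $\dist(f)=(1-1/q)^2$.

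The lines are the sets $\{P+tR:t\in\F\}$ with $R$ of rank one, and a check on such a line is violated exactly when $R_{11}R_{22}\ne0$. Hence $\rej(f)=(1-1/q)^4/(1-q^{-\ell})^2$. So $\rej(f)/\dist(f)$ tends to $(1-1/q)^2$ as $\ell\to\infty$.
\end{example}

\section{Codes of Lower Level}\label{sec:levels}

In this section we write $C_r:=\Cr$. For $r\ge1$, the minimum distance of $C_r^\perp$ is the same number $\dd\in\{3,4\}$ as for $C_\ell^\perp$ \cite{BGH2}. We use two elementary facts from \cite{BGH1,BGH2}. First, the minors of a generic matrix are linearly independent as functions. Second, if $g\in C_r$ and $Q,A,B$ are constant matrices of suitable sizes, then $g(Q+AYB)$ is a linear combination of minors of $Y$ of order at most $r$. The latter follows from the expansion of the determinant of a sum and the Cauchy--Binet formula, and it holds for $Y$ of any size.

\subsection{Sums of shifted determinants}
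Expanding $\det(Y+P_i)$ into products of complementary minors of $Y$ and $P_i$, we see that \eqref{eq:N} is equivalent to
\begin{equation}\label{eq:moments}
\sum_i\lambda_i\det P_i=1\quad\text{and}\quad\sum_i\lambda_i\mathcal M(P_i)=0\ \text{ for all minors $\mathcal M$ of order}<k .
\end{equation}

\begin{lemma}\label{lem:relative}
For $1\le k\le\ell$, the least weight of a word in $C_{k-1}^\perp\setminus C_k^\perp$ is $N_q(k)$.
\end{lemma}

\begin{proof}
Padding the matrices in \eqref{eq:moments} with zeros gives such a word of weight at most $N$. Conversely, such a word is not orthogonal to some minor of order $k$. Taking the corresponding submatrices of the matrices in its support, and rescaling, we obtain a solution of \eqref{eq:moments}.
\end{proof}

\begin{proposition}\label{pro:N}
For $k\ge1$ we have $k+1\le N_q(k)\le q^{\lceil k/(q-1)\rceil}$. Moreover, $N_q(k)=k+1$ if and only if $q\ge k+1$.
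\end{proposition}

\begin{proof}
Suppose $q\ge k+1$, and choose distinct $t_0,\dots,t_k\in\F$. Since $\det(Y+tI)$ is monic of degree $k$ in $t$, Lagrange interpolation gives \eqref{eq:N} with $P_i=t_iI$ and $\lambda_i=\prod_{j\ne i}(t_i-t_j)^{-1}$. Thus $N_q(k)\le k+1$ in this case.

A minor of a block diagonal matrix $\diag(P,P')$ is zero or, up to sign, a product of a minor of $P$ and a minor of $P'$. So \eqref{eq:moments} gives $N_q(k+k')\le N_q(k)N_q(k')$. Splitting $k$ into parts of size at most $q-1$ yields the upper bound.

For the remaining assertions, note that if \eqref{eq:N} holds, then no value of $Y$ makes all the $Y+P_i$ singular. If $N\le k$, we could achieve this by taking the $i^{\rm th}$ column of $Y$ to be that of $-P_i$. Hence $N_q(k)\ge k+1$.

Finally, suppose \eqref{eq:N} holds with $N=k+1$. We must show that $q\ge k+1$, and we may assume $k\ge2$. If $P_1v=P_2v$ for some $v\ne0$, choose a basis $v,v_3,\dots,v_{k+1}$ and define $Y$ by $Yv=-P_1v$ and $Yv_i=-P_iv_i$. Then all the $Y+P_i$ are singular, which is impossible. By symmetry, $P_i-P_j$ is invertible for all $i\ne j$. Substituting $(P_2-P_1)Y-P_1$ for $Y$ and rescaling the $\lambda_i$, we may assume $P_1=0$ and $P_2=I$.

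If $P_3$ is not scalar, there is $v$ such that $v$ and $u:=P_3v$ are independent. Choose a basis $v,u,v_4,\dots,v_{k+1}$ and define $Y$ by $Yv=Yu=-u$ and $Yv_i=-P_iv_i$. Then $Y(v-u)=0$, $(Y+I)u=0$ and $(Y+P_3)v=0$, so again all the $Y+P_i$ are singular. Thus $P_3$ is scalar, and by symmetry the $P_i$ are $k+1$ distinct scalar matrices.
\end{proof}

\subsection{Testing and generation}
Let $1\le r<\ell$, put $k=r+1$, and fix a solution of \eqref{eq:moments} with $N=N_q(k)$. Given matrices $Q,A,B$ of sizes $\ell\times\ell'$, $\ell\times k$ and $k\times\ell'$, define a word $h_{Q,A,B}$ of weight at most $N$ by
$$
\langle h_{Q,A,B},f\rangle=\sum_{i=1}^N\lambda_if(Q+AP_iB)\qquad\text{for all words } f .
$$
For $g\in C_\ell$, it follows from \eqref{eq:moments} that $\langle h_{Q,A,B},g\rangle$ is the coefficient of $\det Y$ when $g(Q+AYB)$ is expanded in minors of $Y$. In particular, $h_{Q,A,B}\in C_r^\perp$.

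\begin{lemma}\label{lem:top}
If $g\in C_\ell\setminus C_r$ and $Q,A,B$ are chosen independently at random, then $\langle h_{Q,A,B},g\rangle\ne0$ with probability at least $1/64$.
\end{lemma}

\begin{proof}
Put $\Phi(Q,A,B):=\langle h_{Q,A,B},g\rangle$. Some minor of order $s\ge k$ occurs in $g$, and after permuting rows and columns we may assume that it is the leading principal one. For any square matrix $D$ of size $s-k$, we can choose $Q,A,B$ so that $Q+AYB=\diag(Y,D,0)$. Then $\Phi(Q,A,B)$ is a linear combination of minors of $D$ in which $\det D$ has a nonzero coefficient. So $\Phi$ is not identically zero.

When two of its arguments are fixed, $\Phi$ is a linear combination of minors of the third. Starting from a triple where $\Phi\ne0$, and randomizing one argument at a time, Proposition~\ref{pro:basics}(i) shows that $\Phi\ne0$ with probability at least $\Delta^3\ge1/64$.
\end{proof}

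\begin{theorem}\label{thm:level}
Let $1\le r\le\ell$ and let $w\ge\dd$ be an integer. If $r<\ell$, assume also that $w\ge N_q(r+1)$. Then there is a probability distribution on the words $h\in C_r^\perp$ of weight at most $w$ such that for every word $f$,
$$
\Pr[\langle h,f\rangle\ne0]\ge c'\min\{1,\ w\dist(f,C_r)\},
$$
where $c'>0$ is an absolute constant and $\dist(f,C_r)$ is the relative distance from $f$ to $C_r$.
\end{theorem}

\begin{proof}
Let $g\in C_\ell$ be a codeword nearest to $f$, at relative distance $\mu$, and let $c\le 1$ be the constant of Theorem~\ref{thm:main}. Put $t:=\lfloor w/\dd\rfloor\ge w/8$. Let $h_1$ be a random linear combination of $t$ independent random minimum-weight checks of $C_\ell$. If one of these $t$ checks is violated, then so is $h_1$ with probability at least $1/2$. Hence
\begin{equation}\label{eq:h1}
\Pr[\langle h_1,f\rangle\ne0]\ge\tfrac12\bigl(1-(1-c\mu)^t\bigr)\ge\tfrac14\min\{1,ct\mu\}\ge\tfrac{c}{32}\min\{1,w\mu\}.
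\end{equation}
If $r=\ell$, we take $h=h_1$. Otherwise, let $h$ be $h_1$ or a random $h_{Q,A,B}$, each with probability $1/2$.

If $g\in C_r$, then $\mu=\dist(f,C_r)$ and \eqref{eq:h1} suffices. If $w\mu\ge1/128$, then \eqref{eq:h1} shows that $h$ is violated with probability at least $2^{-13}c$. In the remaining case, $g\notin C_r$ and $N\mu<1/128$. Each matrix $Q+AP_iB$ is uniformly distributed, so $f$ and $g$ agree at all of them except with probability at most $N\mu$. By Lemma~\ref{lem:top}, $h_{Q,A,B}$ is violated with probability at least $1/64-1/128$. Thus we may take $c'=2^{-13}c$.
\end{proof}

The bound in Theorem~\ref{thm:level} has the best possible order. Indeed, a random word of relative weight $\mu\le\Delta/2$ has distance $\mu$ from $C_r$, and it violates any given check of weight at most $w$ with probability at most $\min\{1,w\mu\}$. The next result shows that the hypothesis on $w$ is also necessary.

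\begin{theorem}\label{thm:gen}
Let $1\le r\le\ell$ and $w\ge\dd$. The words of weight at most $w$ in $C_r^\perp$ generate $C_s^\perp$, where $s$ is the least integer with $r\le s\le\ell$ such that $s=\ell$ or $N_q(s+1)\le w$. In particular, for $r<\ell$:
\begin{enumerate}
\item[\rm(i)] they generate $C_r^\perp$ if and only if $w\ge N_q(r+1)$;
\item[\rm(ii)] if $q\ge r+2$, they generate $C_\ell^\perp$ for $w\le r+1$ and $C_r^\perp$ for $w\ge r+2$;
\item[\rm(iii)] if $q\le r+1$, they generate $C_\ell^\perp$ for $w\le r+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:level} at level $s$, a word orthogonal to all the words of weight at most $w$ in $C_s^\perp$ belongs to $C_s$. So these words generate $C_s^\perp\subseteq C_r^\perp$. A word of $C_r^\perp\setminus C_s^\perp$ lies in $C_{k-1}^\perp\setminus C_k^\perp$ for some $k$ with $r<k\le s$. By Lemma~\ref{lem:relative} and the choice of $s$, its weight is at least $N_q(k)>w$. This proves the first assertion and (i). Parts (ii) and (iii) now follow from Proposition~\ref{pro:N}.
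\end{proof}

Taking $w=\dd$, we see that for $r\ge2$ the minimum-weight codewords of $C_r^\perp$ generate $C_\ell^\perp$, as was suggested in the closing remark of \cite{BGH2}. This special case is closely related to the classification in \cite{BP}, and we claim no priority for it. It has the following consequence.

\begin{corollary}
For $2\le r\le\ell$, the permutation automorphism group of $\Cr$ consists of the maps $P\mapsto APB+Q$ with $A,B$ invertible and, if $\ell=\ell'$, their composites with transposition.
\end{corollary}

\begin{proof}
These maps preserve $C_r$. Conversely, an automorphism of $C_r$ permutes the minimum-weight words of $C_r^\perp$. So it preserves their span $C_\ell^\perp$, and hence $C_\ell$. For $C_\ell$, the assertion is a theorem of Ghorpade and Kaipa \cite{GK}.
\end{proof}

\begin{remark}\label{rem:open}
Two numerical questions remain open. First, let $c_q$ be the largest constant such that $\rej(f)\ge c_q\dist(f)$ for all the codes of Theorem~\ref{thm:main} over $\F$. We have shown that $\inf_qc_q>0$ and that
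$$
1-2^{12}q^{-1/10}\le c_q\le(1-1/q)^2\qquad\text{for } q>2 .
$$
The constant $c$ produced by the proof is effective but extremely small, and we do not know whether $1-c_q=O(1/q)$. Second, for $q\le k$ we have only $k+2\le N_q(k)\le q^{\lceil k/(q-1)\rceil}$. Theorems~\ref{thm:level} and~\ref{thm:gen} hold whatever the true value is, but it would be interesting to know whether $N_q(k)$ grows exponentially in $k$ for fixed $q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKS} B. Barak, P. K. Kothari and D. Steurer, Small-set expansion in shortcode graph and the 2-to-2 conjecture, arXiv:1804.08662.

\bibitem{BGH1} P. Beelen, S. R. Ghorpade and T. H{\o}holdt, Affine Grassmann codes, \emph{IEEE Trans. Inform. Theory} {\bf 56} (2010), 3166--3176.

\bibitem{BGH2} P. Beelen, S. R. Ghorpade and T. H{\o}holdt, Duals of affine Grassmann codes and their relatives, \emph{IEEE Trans. Inform. Theory} {\bf 58} (2012), 3843--3855.

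\bibitem{BP} P. Beelen and F. Pi\~nero, The structure of dual Grassmann codes, \emph{Des. Codes Cryptogr.} {\bf 79} (2016), 451--470.

\bibitem{BS} P. Beelen and P. Singh, Point-line incidence on Grassmannians and majority logic decoding of Grassmann codes, \emph{Finite Fields Appl.} {\bf 73} (2021), 101843.

\bibitem{BKSSZ} A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan and D. Zuckerman, Optimal testing of Reed--Muller codes, \emph{Proc. 51st IEEE Symposium on Foundations of Computer Science} (2010), 488--497.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} {\bf 47} (1993), 549--595.

\bibitem{GK} S. R. Ghorpade and K. V. Kaipa, Automorphism groups of Grassmann codes, \emph{Finite Fields Appl.} {\bf 23} (2013), 80--102.

\bibitem{KS} T. Kaufman and M. Sudan, Algebraic property testing: the role of invariance, \emph{Proc. 40th ACM Symposium on Theory of Computing} (2008), 403--412.

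\bibitem{N} D. Yu. Nogin, Codes associated to Grassmannians, in: \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, de Gruyter, Berlin, 1996, 145--154.

\bibitem{P} F. L. Pi\~nero, The structure of dual Schubert union codes, arXiv:1410.3703.

\bibitem{PSY} F. Pi\~nero Gonz\'alez, P. Singh and R. Yadav, Majority logic decoding of affine Grassmann codes over nonbinary fields, arXiv:2507.09741.

\bibitem{RS} R. Raz and S. Safra, A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP, \emph{Proc. 29th ACM Symposium on Theory of Computing} (1997), 475--484.

\end{thebibliography}

\end{document}
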